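\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}

\title{Convergence of Collatz orbits to the Brownian web\\
and consecutive integers of equal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the orbits of neighbouring integers under the Collatz map. Terras and Everett
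showed that a single orbit is described by a simple random walk. Garner and Gao studied the
frequent merging of orbits of consecutive integers, and Gao conjectured in 1993 that the orbits
of $n$ and $n+1$ merge for a set of $n$ of density one. We prove this conjecture with the exact
rate: the density of those $n$ for which merging takes more than $t$ steps is asymptotic to a
constant times $t^{-1/2}$. Further, almost every $n$ starts a run of $\exp(o(\sqrt{\log n}))$
consecutive integers of equal height. We also show that a natural network of Collatz orbits
converges to the Brownian web, although any one orbit determines all the others.
\end{abstract}

\section{Introduction and our results}\label{sec:intro}

The Brownian web is a family of coalescing Brownian paths, one or more from each point of
space-time. It goes back to Arratia \cite{A79} and to T\'oth and Werner \cite{TW98}, and
Fontes et al.\ \cite{FINR04} realised it as a random compact set of paths. It is the scaling
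limit of many systems driven by independent local noise, such as non-simple coalescing walks
\cite{NRS05} and disturbance flows \cite{NT15,CLPZ26}. In this paper we show that it also
describes the orbits of the Collatz map, where all the paths together receive a single random
bit per unit of time.

The Collatz map is given by $T(n)=n/2$ for even $n$ and $T(n)=(3n+1)/2$ for odd $n$. Terras
\cite{T76} and Everett \cite{E77} proved that the first $t$ parities along the orbit of a random
integer are independent fair bits. The geometric Brownian motion that describes one orbit was
studied by Kontorovich and Sinai \cite{KS02}, and Tao \cite{T22} showed that almost all orbits,
in the sense of logarithmic density, attain almost bounded values. We refer to \cite{L85,Lbib}
for the history of the problem.

The joint behaviour of two orbits is less well understood. Tables show that consecutive integers
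often need exactly the same number of steps to reach $1$, because their orbits merge. For
instance, $T^3(8k+4)=T^3(8k+5)$. Garner \cite{G85} found infinite families of parity patterns
that force this. He proposed a description of all of them, to which Elia and Tucker \cite{ET15}
gave counterexamples. Gao \cite{G93} studied the proportion of merging pairs and exhibited very
long runs of equal height. He conjectured that the $n$ for which $n$ and $n+1$ merge within
$\log_2 n$ steps have natural density one (see also the entry for \cite{G93} in \cite{Lbib}).
Explicit patterns give a positive density. We prove Gao's conjecture, determine the rate of
convergence, and extend the result to runs of growing length. We know of no earlier proof of the
conjecture, though we have not surveyed the most recent preprints on the $3x+1$ problem.

Our approach comes from the work of Ravishankar and Saha \cite{RS26} on a branching drainage
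network, which in turn builds on Etheridge, Freeman and Straulino \cite{EFS17}. They sort the
steps of a pair of paths into common, dependent and independent ones. Every visit to the
dependent state offers a uniformly positive chance of coalescence, and this makes the dependent
time negligible. One obtains convergence of the paths together with their meeting times.

Two new difficulties arise for Collatz orbits. First, the chance of coalescence at a meeting
depends on an unbounded integer. We control it by a drift argument of Foster--Lyapunov type.
Secondly, distant paths are never independent, since they read the same bits. We replace the
disjoint exploration regions of \cite{RS26} by a $2$-adic Diophantine condition on $3^m$, where
$m$ is the distance between the paths. The principle used there, that well separated atoms give a
density bound, is familiar from Garsia's work on Bernoulli convolutions \cite{G62}. A $3$-adic
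separation property of Collatz offsets is used in \cite{T22}.

The results are stated in Subsection \ref{subsec:model}. Section \ref{sec:web} recalls the
Brownian web. Section \ref{sec:evolution} describes the evolution of one path and of a pair, and
Section \ref{sec:division} divides the evolution time of a pair. The results on consecutive
integers are proved in Section \ref{sec:integers}, and convergence to the web in Section
\ref{sec:convergence}.

\subsection{The Collatz network and our main results}\label{subsec:model}

Let $S_t(n)$ be the number of odd terms among $n,T(n),\dots,T^{t-1}(n)$. The \emph{total stopping
time} of $n\ge1$ is the least $t$ with $T^t(n)=1$. The \emph{height} is then $t+S_t(n)$, the number
of steps when $n\mapsto 3n+1$ and $n\mapsto n/2$ are counted separately. Both are infinite if the
orbit misses $1$. We say that $n$ and $n'$ \emph{merge by time $t$} if
\[
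T^t(n)=T^t(n')\quad\text{and}\quad S_t(n)=S_t(n').
\]
Whether $n$ and $n+h$ merge by time $t$ depends only on $n$ modulo $2^t$ (see (\ref{eq:affine})).
Let $p_t(h)$ be the density of those $n$ for which they do not. Let $q_t(H)$ be the density of
those $n$ for which $n,n+1,\dots,n+H$ do not all merge by time $t$.

The map $T$ and the counts $S_t$ extend to the $2$-adic integers $\Z_2$. Throughout, $x$ is a Haar
distributed element of $\Z_2$, so the above densities are probabilities for $x$. The letters $c,C$
denote positive absolute constants which may change from line to line.

\begin{theorem}\label{thm:pair}
For every integer $h\ge1$ the limit $\kappa(h):=\lim_{t\to\infty}\E|S_t(x+h)-S_t(x)|$ exists in
$[1,\infty)$, and
\[
p_t(h)\sim\frac{2\kappa(h)}{\sqrt{\pi t}}\qquad\text{as }t\to\infty .
\]
Moreover, $p_t(h)\le C\sqrt{\log(1+h)/t}$ for all $h,t\ge1$.
\end{theorem}

Gao's conjecture follows from $p_t(1)\to0$. The next result shows that the typical run of integers
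merging by time $t$ has length $e^{\Theta(\sqrt t)}$.

\begin{theorem}\label{thm:run}
For all integers $H,t\ge1$,
\[
c\min\Bigl\{1,\frac{\log(1+H)}{\sqrt t}\Bigr\}\le q_t(H)\le C\,\frac{\log(1+H)}{\sqrt t}
\qquad\text{and}\qquad 1-q_t(H)\le\frac{Ct}{\log^2(1+H)} .
\]
\end{theorem}

\begin{corollary}\label{cor:height}
Let $X\ge4$ and $H\ge1$. For all but $CX\log(1+H)/\sqrt{\log X}$ integers $1\le n\le X$, the numbers
$n,n+1,\dots,n+H$ have the same height and the same total stopping time. For the two numbers $n$ and
$n+H$ alone, there are at most $CX\sqrt{\log(1+H)/\log X}$ exceptions.
\end{corollary}

We now define the network. For $k\in\Z$ and $s\in\Z_{\ge0}$ let $\xi_{k,s}\in\Z_2$ be obtained from
$3^kx$ by deleting its $s$ lowest binary digits. It is the $2$-adic version of
$\lfloor 3^kx/2^s\rfloor$. We start a Collatz orbit from $\xi_{k,s}$ at time $s$ and record the path
\[
\pi^{k,s}(t):=2\bigl(k+S_{t-s}(\xi_{k,s})\bigr)-t,\qquad t=s,s+1,\dots,
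\]
interpolated linearly. These paths describe orbits on a logarithmic scale, because for an integer
$n\ge2^t$ we have $\log T^t(n)=\log n+S_t(n)\log3-t\log2+O(1)$. Apply the scaling
$(y,t)\mapsto(y/\sqrt N,t/N)$ to all the paths, and let $\Xi_N$ be the closure of the resulting set
in the path space of Section \ref{sec:web}.

\begin{theorem}\label{thm:web}
As $N\to\infty$, $\Xi_N$ converges in distribution to the standard Brownian web $\WW_+$ on the half
plane $\R\times[0,\infty)$.
\end{theorem}

\begin{remark}
The paths $\pi^{k,s}$ may meet and cross without the orbits merging. Nevertheless the scaled merging
times of the orbits converge, jointly with the paths, to the meeting times in the web. This is part
of Proposition \ref{prop:fdd}.
\end{remark}

\section{Brownian web and convergence conditions}\label{sec:web}

We use the topology of \cite{FINR04}. A path $\pi$ has a starting time $s_\pi$, and the distance
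between two paths is
\[
d(\pi,\pi')=|\tanh s_\pi-\tanh s_{\pi'}|\vee
\sup_t\frac{|\tanh\pi(t\vee s_\pi)-\tanh\pi'(t\vee s_{\pi'})|}{1+|t|}.
\]
The compact subsets of the completed path space carry the Hausdorff metric $d_{\mathcal H}$. Our
paths are uniformly Lipschitz for fixed $N$, so $\Xi_N$ is compact.

Let $\DD=\Q\times(\Q\cap[0,\infty))$ and let $(W^z)_{z\in\DD}$ be standard coalescing Brownian
motions, with $W^z$ starting from $z$. By Theorem 2.1 of \cite{FINR04} the closure of this family is
almost surely compact. This closure is $\WW_+$.

\begin{lemma}\label{lem:criterion}
Suppose that there are paths $\pi^z_N\in\Xi_N$, $z\in\DD$, with the following properties.
\begin{itemize}
\item[(I)] For each finite $F\subset\DD$, $(\pi_N^z)_{z\in F}$ converges in distribution to
$(W^z)_{z\in F}$.
\item[(A)] For each $\eta>0$ there is a finite $F\subset\DD$ such that
\[
\limsup_{N\to\infty}\P\bigl(d_{\mathcal H}(\Xi_N,\{\pi_N^z:z\in F\})>\eta\bigr)\le\eta .
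\]
\end{itemize}
Then $\Xi_N$ converges in distribution to $\WW_+$.
\end{lemma}
\begin{proof}
Enlarging $F$ can only decrease the distance in (A). By compactness, $\{W^z:z\in F\}\to\WW_+$
almost surely as $F\uparrow\DD$. Now let $N\to\infty$ using (I), and then let $F\uparrow\DD$.
\end{proof}

To check (I) we use the martingale description of coalescing Brownian motions, as in \cite{NT15}.
Let $B^1,\dots,B^d$ be continuous local martingales in a common filtration, where $B^i$ equals a
deterministic constant up to a deterministic time $t_i$. Let $\theta_{il}$ be the first time
$t\ge t_i\vee t_l$ with $B^i_t=B^l_t$. If
\begin{equation}\label{eq:bracket}
\langle B^i,B^l\rangle_t=(t-\theta_{il})^+\qquad\text{for all }i,l,t,
\end{equation}
then the $B^i$ are coalescing Brownian motions. This follows from L\'evy's theorem, applied between
successive starting and meeting times.

\section{Evolution of Collatz paths}\label{sec:evolution}

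We write $v(\cdot)$ for the $2$-adic valuation. Recall that $v(3^m-1)\le v(m)+2$ for $m\ge1$, and that
$3$ has order $2^{M-2}$ modulo $2^M$ for $M\ge3$.

\subsection{Evolution of a single path}

For $z\in\Z_2$ let $\epsilon_i(z)\in\{0,1\}$ be the parity of $T^i(z)$. The \emph{parity word}
$e=(\epsilon_0(z),\dots,\epsilon_{j-1}(z))$ depends only on $z$ modulo $2^j$, and this gives a
bijection from $\Z/2^j\Z$ to $\{0,1\}^j$ (\cite{T76,E77}; see also \cite{L85}). Put $|e|=\sum_ie_i$.
By induction,
\begin{equation}\label{eq:affine}
T^j(z)=\frac{3^{|e|}z+A(e)}{2^j},\qquad A(e):=\sum_{i<j}e_i\,2^i\,3^{e_{i+1}+\dots+e_{j-1}} .
\end{equation}
Thus $z\equiv-3^{-|e|}A(e)$ modulo $2^j$, and therefore
\begin{equation}\label{eq:injective}
\text{a word $e$ of length $j$ is determined by $|e|$ and $A(e)$.}
\end{equation}

Let $\FF_t$ be the $\sigma$-field generated by $x$ modulo $2^t$. A \emph{particle} at time $t$ is a
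pair $(k,o)\in\Z\times\Z[1/2]$ whose \emph{value} $3^kx/2^t+o$ lies in $\Z_2$. We call $k$ its
\emph{site} and $o$ its \emph{offset}. The set of particles at time $t$ is $\FF_t$-measurable. The
offsets of particles at one site differ by integers. The \emph{base particle} at site $k$ is the one
with $o\in(-1,0]$, and its value is $\xi_{k,t}$.

Applying $T$ to the value sends a particle to
\[
(k',o')=\Bigl(k+\epsilon,\ \frac{3^\epsilon o+\epsilon}{2}\Bigr)
\]
at time $t+1$, where $\epsilon$ is the parity of the value. Two particles have \emph{merged} once
their descendants are the same particle. For the particles $(0,h)$ at time $0$, whose values are
$x+h$, this is the notion of Subsection \ref{subsec:model}.

Write $x=x_0+2^tu$ with $x_0\in\{0,\dots,2^t-1\}$. The value of a particle chosen in an
$\FF_t$-measurable way is $3^ku$ plus an $\FF_t$-measurable term. Hence it is Haar distributed given
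$\FF_t$, and its parity is an $\FF_{t+1}$-measurable fair bit independent of $\FF_t$. So every
$\pi^{k,s}$ is a simple random walk, and all these walks are martingales in the one filtration
$(\FF_t)$. We also obtain
\begin{equation}\label{eq:contract}
\E\bigl(\sqrt{|o'|}\bigm|\FF_t\bigr)\le\gamma\sqrt{|o|}+1,\qquad
\gamma:=\frac{\sqrt{1/2}+\sqrt{3/2}}{2}<1 .
\end{equation}

\subsection{Joint evolution of two paths}

Take two particles $(k,o)$ and $(\tilde k,\tilde o)$ at the same time, with $k\ge\tilde k$. Their
values $z$ and $w$ satisfy
\[
z=3^mw+r,\qquad m=k-\tilde k,\qquad r=o-3^m\tilde o\in\Z[1/2]\cap\Z_2=\Z .
\]
We call $(m,r)$ the \emph{state} of the pair and $m$ its \emph{gap}. We put $\rho=r/3^m$, so that
$|\rho|\le|o|+|\tilde o|$. The parity $\delta$ of $w$ is a fair bit, and $z$ has the parity of
$\delta+r$. Direct substitution gives the next state:
\begin{equation}\label{eq:table}
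\begin{array}{l|cc}
 & \delta=0 & \delta=1\\ \hline
r\text{ even} & (m,\ r/2) & (m,\ (3r+1-3^m)/2)\\
r\text{ odd},\ m\ge1 & (m+1,\ (3r+1)/2) & (m-1,\ (r-3^{m-1})/2)\\
r\text{ odd},\ m=0 & (1,\ (3r+1)/2) & (1,\ (1-3r)/2)
\end{array}
\end{equation}
In the last entry the two particles exchange their labels. Thus $(m_t,r_t)$ is a Markov chain. Until
the end of Section \ref{sec:division} we start it at time $0$ from an arbitrary fixed state. We set
\[
\sigma:=\inf\{t\ge0:m_t=0\},\qquad \tau:=\inf\{t\ge0:(m_t,r_t)=(0,0)\},\qquad \chi_t:=(-1)^{r_t}.
\]
So $\sigma$ is the first meeting time of the paths, $\tau$ is the merging time, and $\chi_t$ is the
product of the increments of the two paths. A step with $r_t$ odd is called a \emph{move}.

Every entry of (\ref{eq:table}) satisfies $|\rho_{t+1}|\le(3^\delta|\rho_t|+1)/2$. Consequently
\begin{equation}\label{eq:rho}
\E\bigl(\sqrt{|\rho_{t+1}|}\bigm|\FF_t\bigr)\le\gamma\sqrt{|\rho_t|}+1 .
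\end{equation}

\begin{lemma}\label{lem:occupation}
Let $m_0\ge1$. Observed at its moves, the gap is a simple random walk until time $\sigma$, and
$\sigma<\infty$ almost surely. For $m\ge1$,
\begin{equation}\label{eq:green}
\E\,\#\{u<\sigma:m_u=m\}\le2\min\{m,m_0\}\,(v(m)+4).
\end{equation}
For every $B\subset\Z$ and all $K,t\ge1$,
\begin{equation}\label{eq:occupation}
\E\,\#\{u<\sigma\wedge t:m_u\in B\}\le\frac{tm_0}{K}+2m_0\sum_{m\in B\cap[1,K]}(v(m)+4).
\end{equation}
In particular, $\E(\sigma\wedge t)\le Cm_0\sqrt t$.
\end{lemma}
\begin{proof}
Start from $(m,r)$ with $m\ge1$. There is no move in the next $\ell$ steps exactly when $z$ and $w$
have the same parity word of length $\ell$, that is, when $(3^m-1)w\equiv-r$ modulo $2^\ell$. This
has probability at most $2^{v(m)+2-\ell}$. Summing over $\ell\ge0$ the minimum of this bound and $1$,
we see that a stay at gap $m$ has conditional mean length at most $v(m)+4$.

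By (\ref{eq:table}) each move changes the gap by a fair sign, which gives the first assertion. A
simple random walk from $m_0$ makes on average $2\min\{m,m_0\}$ visits to $m$ before hitting $0$.
This proves (\ref{eq:green}). It exceeds $K$ before hitting $0$ with probability at most $m_0/K$,
which gives (\ref{eq:occupation}). Finally take $B=\Z$ and $K=\sqrt t$, and use
$\sum_{m\le K}v(m)\le K$.
\end{proof}

\begin{lemma}\label{lem:return}
From every initial state, $\E\sqrt{|r_\sigma|}\le\sqrt{|\rho_0|}+C$.
\end{lemma}
\begin{proof}
Put $V_t=\gamma^{m_t}\sqrt{|\rho_t|}$. Since $m_{t+1}\ge m_t-1$, inequality (\ref{eq:rho}) gives
$\E(V_{t+1}\mid\FF_t)\le V_t+\gamma^{m_t-1}$. By optional stopping, Fatou's lemma and
(\ref{eq:green}),
\[
\E\sqrt{|r_\sigma|}=\E V_\sigma\le V_0+\sum_{m\ge1}2m\,(v(m)+4)\,\gamma^{m-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:descent}
Start from $(0,r)$ with $r\ne0$. With positive probability, the gap leaves $0$ and first returns to
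$0$ in a state $(0,r')$ with $|r'|<|r|$.
\end{lemma}
\begin{proof}
We prescribe finitely many bits $\delta$. Take $\delta=0$ until the state is $(0,a)$ with $a$ odd,
so that $|a|\le|r|$. One of the two choices of the next bit leads to $(1,(3|a|+1)/2)$. Take
$\delta=0$ again until the state is $(1,b)$ with $b$ odd, so that $1\le b\le(3|r|+1)/2$. Now
$\delta=1$ leads to $(0,(b-1)/2)$, and $0\le(b-1)/2\le(3|r|-1)/4<|r|$.
\end{proof}

\section{Division of the total time for two Collatz paths}\label{sec:division}

Fix an integer $j\ge2$, which will later tend to infinity, and put $g=\lceil4\log_2j\rceil$. We call
$k\in\Z$ \emph{resonant} if
\begin{equation}\label{eq:resonant}
a\equiv3^kb\pmod{2^{2j+g}}\quad\text{for some integers }a,b\text{ with }
|a|,|b|\le j2^j,\ b\ne0 .
\end{equation}
Let $\BB_j$ be the set of integers within distance $j$ of a resonant integer. Note that $0\in\BB_j$.

\begin{definition}
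A step taken from the state $(m,r)$ is
\begin{itemize}
\item[(i)] \emph{common} if $(m,r)=(0,0)$;
\item[(ii)] \emph{dependent} if $m\in\BB_j$ and $(m,r)\neq(0,0)$;
\item[(iii)] \emph{independent} if $m\notin\BB_j$.
\end{itemize}
\end{definition}

We first treat the dependent steps with gap $0$. Then we treat the remaining dependent steps and
justify the name given to the third category.

\subsection{Dependent steps with gap zero}

Let $\Lambda$ be the total number of steps taken from states $(0,r)$ with $r\ne0$. Let $D\le\Lambda$
be the number of moves among them. Each of these moves starts an \emph{excursion} of the gap from $1$
to $0$. The following lemma is our version of the bound on the dependent time in \cite{RS26}.

\begin{lemma}\label{lem:dependent}
From every initial state, $\E D\le\E\Lambda\le C(1+\sqrt{|\rho_0|})$.
\end{lemma}
\begin{proof}
Let $R_1=|r_\sigma|,R_2,\dots$ be the values of $|r|$ at the successive entrances to gap $0$, with
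$R_{i+1}=0$ if $R_i=0$. Suppose that $R_i\ne0$. The next $v(R_i)$ steps multiply $r$ by $1/2$ or
$3/2$ with equal probability, so they do not increase the mean of $\sqrt{|r|}$. Then comes a move,
after which $|\rho|\le(3|r|+1)/6\le2|r|/3$. Lemma \ref{lem:return} now gives an absolute constant
$C_0$ with
\[
\E\bigl(\sqrt{R_{i+1}}\bigm|R_1,\dots,R_i\bigr)\le\sqrt{2/3}\,\sqrt{R_i}+C_0\one_{\{R_i\ne0\}}
\le\tfrac9{10}\sqrt{R_i}+C_0\one_{\{0<R_i\le R_*\}},
\]
provided that the integer $R_*$ is large enough.

By Lemma \ref{lem:descent} there is $p_*>0$ such that, from any entrance with $0<R_i\le R_*$, the
sequence decreases strictly until it reaches $0$ with probability at least $p_*$. Hence the number
of such entrances exceeds $\ell R_*$ with probability at most $(1-p_*)^\ell$, and its mean is at most
$R_*/p_*$. Taking expectations in the display and summing over $i$, we get
\[
\tfrac1{10}\sum_{i\ge1}\E\sqrt{R_i}\le\E\sqrt{R_1}+C_0R_*/p_*\le\sqrt{|\rho_0|}+C .
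\]
Finally, $\Lambda=\sum_{i:R_i\ne0}(v(R_i)+1)\le2\sum_i\sqrt{R_i}$.
\end{proof}

\begin{proposition}\label{prop:tail}
From every initial state and for all $t\ge1$,
\[
\P(\tau>t)\le C\,\frac{m_0+\sqrt{\log(2+|\rho_0|)}}{\sqrt t}.
\]
\end{proposition}
\begin{proof}
The time $\tau$ is the sum of $\sigma$, $\Lambda$ and the lengths of the $D$ excursions. Apply Lemma
\ref{lem:occupation} at time $0$ and at the start of each excursion. This gives
$\E(\tau\wedge t)\le\E\Lambda+C(m_0+\E D)\sqrt t$. By Lemma \ref{lem:dependent} and Markov's
inequality,
\begin{equation}\label{eq:weak}
\P(\tau>t)\le C\bigl(1+m_0+\sqrt{|\rho_0|}\bigr)/\sqrt t .
\end{equation}
Choose an integer $1\le L\le C\log(2+|\rho_0|)$ with $\gamma^L\sqrt{|\rho_0|}\le1$. By (\ref{eq:rho})
we have $\E\sqrt{|\rho_L|}\le C$. The gap is the modulus of a martingale with increments bounded by
$1$, so $\E m_L\le m_0+\sqrt L$. For $t\ge2L$ the claim follows by applying (\ref{eq:weak}) at time
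$L$. For $t<2L$ it holds once $C$ is large enough.
\end{proof}

\subsection{Steps with positive gap}

\begin{lemma}\label{lem:sparse}
The set $\BB_j$ is periodic and has density at most $C/j$.
\end{lemma}
\begin{proof}
Periodicity is clear. Put $M=2j+g$. If (\ref{eq:resonant}) holds with $v(b)=i$, then $i\le M-3$ and
$v(a)=i$. There are at most $(2j2^{j-i})^2$ such pairs $(a,b)$. Each of them prescribes $3^k$ modulo
$2^{M-i}$, and so accounts for a set of $k$ of density at most $2^{2+i-M}$. Summing over $i\ge0$, the
resonant integers have density at most $32j^22^{-g}\le32/j^2$. It remains to multiply by $2j+1$.
\end{proof}

The next lemma shows that from a gap outside $\BB_j$, after a delay of $j$ steps, the increments of
the two paths agree about half of the time. It is essential that the bound is uniform in $r_0$.

\begin{lemma}\label{lem:independent}
If $m_0\notin\BB_j$, then for every $r_0\in\Z$,
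\[
\E\Bigl|\sum_{t=j}^{2j-1}\chi_t\Bigr|\le Cj^{2/3}.
\]
\end{lemma}
\begin{proof}
Let $d$ and $e$ be the parity words of length $j$ of $w$ and of $z=3^{m_0}w+r_0$. Each is uniform on
$\{0,1\}^j$, and $d$ determines $e$. By (\ref{eq:affine}),
\[
T^j(z)=3^kT^j(w)+\beta,\qquad k=m_0+|e|-|d|,\qquad
\beta=\frac{3^{|e|}r_0+A(e)-3^kA(d)}{2^j}\in\Z_2 .
\]
Since $|k-m_0|\le j$, the integer $k$ is not resonant.

Let $G$ be the event that $A(d)\le j2^j$ and $A(e)\le j2^j$. The numbers $A(d)/2^j$ and $A(e)/2^j$
result from $j$ steps of the offset recursion started at $0$. So (\ref{eq:contract}) and Markov's
inequality give $\P(G^c)\le Cj^{-1/2}$.

Consider two outcomes $(d,e)$ and $(d',e')$ in $G$ with $|d|=|d'|$ and $|e|=|e'|$. If their values of
$\beta$ agree modulo $2^{j+g}$, then
\[
A(e)-A(e')\equiv3^k\bigl(A(d)-A(d')\bigr)\pmod{2^{2j+g}} .
\]
As $k$ is not resonant, this forces $A(d)=A(d')$, and then $d=d'$ by (\ref{eq:injective}). So for
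given $(|d|,|e|)$, at most $2^g$ outcomes in $G$ have $\beta$ in a given class modulo $2^j$. For each
value $\ell$ of $k$ there are at most $j+1$ possible pairs $(|d|,|e|)$. Hence for every residue $b$,
\begin{equation}\label{eq:flat}
\P\bigl(G,\ k=\ell,\ \beta\equiv b\bmod 2^j\bigr)\le(j+1)\,2^g\,2^{-j}.
\end{equation}

Given $\FF_j$, the value $T^j(w)$ is Haar distributed. Therefore the conditional probability that
$|\sum_{t=j}^{2j-1}\chi_t|>j^{2/3}$ equals $f(k,\beta)$, where
\[
f(\ell,b):=\P\Bigl(\Bigl|\sum_{i<j}(-1)^{\epsilon_i(x)+\epsilon_i(3^\ell x+b)}\Bigr|>j^{2/3}\Bigr)
\]
depends on $b$ only modulo $2^j$. If $b$ is uniform modulo $2^j$ and independent of $x$, then $x$ and
$3^\ell x+b$ are independent and uniform modulo $2^j$. The $j$ signs are then independent and fair,
and Hoeffding's inequality gives $2^{-j}\sum_bf(\ell,b)\le2\exp(-j^{1/3}/2)$. We combine this with
(\ref{eq:flat}) and sum over the $2j+1$ values of $\ell$:
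\[
\P\Bigl(\Bigl|\sum_{t=j}^{2j-1}\chi_t\Bigr|>j^{2/3}\Bigr)
\le Cj^{-1/2}+2(2j+1)(j+1)2^g\exp(-j^{1/3}/2)\le Cj^{-1/2}.
\]
Here we used $2^g\le2j^4$. The sum is at most $j$ in modulus, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:clock}
Let $\Gamma_t:=\max_{u\le\sigma\wedge t}\bigl|\sum_{i<u}\chi_i\bigr|$. Then
\[
\lim_{t\to\infty}\ \sup_{m_0\ge1,\ r_0\in\Z}\ \frac{\E\Gamma_t}{m_0\sqrt t}=0 .
\]
\end{proposition}
\begin{proof}
Put $Q_u=\sum_{i=u+j}^{u+2j-1}\chi_i$. For every $u$, the sums $\sum_{i<u}\chi_i$ and
$j^{-1}\sum_{i<u}Q_i$ differ by at most $4j$. Hence
$\Gamma_t\le4j+j^{-1}\sum_{u<\sigma\wedge t}|Q_u|$. We condition on $\FF_u$, and use Lemma
\ref{lem:independent} at independent steps and $|Q_u|\le j$ at dependent ones. This gives
\[
\E\Gamma_t\le4j+Cj^{-1/3}\,\E(\sigma\wedge t)+\E\,\#\{u<\sigma\wedge t:m_u\in\BB_j\}.
\]
We have $\sum_{m\le K}(v(m)+4)^2\le CK$. So once $K$ exceeds the period of $\BB_j$, Lemma
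\ref{lem:sparse} and the Cauchy--Schwarz inequality give
$\sum_{m\in\BB_j\cap[1,K]}(v(m)+4)\le CKj^{-1/2}$. Take $K=j^{1/4}\sqrt t$ in (\ref{eq:occupation}).
For $t$ large in terms of $j$ we obtain
\[
\E\Gamma_t\le4j+Cj^{-1/4}m_0\sqrt t .
\]
Let $t\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:pair} and \ref{thm:run}}\label{sec:integers}

Put $\psi(t):=2/\sqrt{\pi t}$.

\begin{lemma}\label{lem:excursion}
If $m_0=1$, then $\P(\sigma>t)/\psi(t)\to1$ as $t\to\infty$, uniformly in $r_0$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the number of moves before time $\sigma$. It is the hitting time of $0$ for a simple
random walk from $1$, so $\P(\zeta>u)\sim\sqrt{2/(\pi u)}$. The first $u$ steps contain
$\frac12(u-\sum_{i<u}\chi_i)$ moves. Fix $\eta\in(0,1)$. On the event $\{\Gamma_t\le\eta t\}$,
\[
\sigma>t\ \text{ implies }\ \zeta>(1-\eta)t/2,\qquad
\sigma\le t\ \text{ implies }\ \zeta\le(1+\eta)t/2 .
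\]
By Proposition \ref{prop:clock}, $\P(\Gamma_t>\eta t)=o(t^{-1/2})$ uniformly in $r_0$. Let
$t\to\infty$ and then $\eta\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:pair}:}
The pair $x+h$, $x$ starts in the state $(0,h)$, and $p_t(h)=\P(\tau>t)$. The uniform bound is
Proposition \ref{prop:tail}. Let $D_t$ count the moves from gap $0$ before time $t$. By
(\ref{eq:table}), $m_t-D_t$ is a martingale. Therefore
\[
\E|S_t(x+h)-S_t(x)|=\E m_t=\E D_t\uparrow\E D=\kappa(h).
\]
This limit is finite by Lemma \ref{lem:dependent}, and $D\ge1$ because $h\ne0$.

Let $\sigma_1,\dots,\sigma_D$ be the lengths of the excursions, and put $\sigma_i=0$ for $i>D$. Then
$\tau=\Lambda+\sum_i\sigma_i$. We apply Lemma \ref{lem:excursion} at the start of each excursion.
Splitting according to the first long excursion gives
\[
\P(\tau>t)\ge\P(\max_i\sigma_i>t)
=(1+o(1))\,\psi(t)\sum_{i\ge1}\P(D\ge i,\ \sigma_1,\dots,\sigma_{i-1}\le t).
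\]
The last sum tends to $\E D$ by monotone convergence.

For the upper bound fix $\eta\in(0,1/4)$ and put $u=\eta^4t$. If $\tau>t$, then one of the following
events occurs.
\begin{itemize}
\item[(a)] Some $\sigma_i$ exceeds $(1-2\eta)t$. This has probability at most
$(1+o(1))\,\E D\,\psi((1-2\eta)t)$.
\item[(b)] Two of the $\sigma_i$ exceed $u$. For any $I\ge1$, distinguish whether or not both
indices are at most $I$. This bounds the probability by $CI^2/u+C\,\E(D-I)^+/\sqrt u$. Since $I$ is
arbitrary, the probability is $o(t^{-1/2})$.
\item[(c)] $\sum_i(\sigma_i\wedge u)>\eta t$. By Lemma \ref{lem:occupation} this has probability at
most $C\,\E D\sqrt u/(\eta t)=C\eta\,\E D/\sqrt t$.
\item[(d)] $\Lambda>\eta t$. By Lemma \ref{lem:dependent} this has probability $o(t^{-1/2})$.
\end{itemize}
Letting $t\to\infty$ and then $\eta\to0$, we get $\limsup_t\P(\tau>t)/\psi(t)\le\E D$. \qed

\medskip
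For runs, a union bound over neighbours would lose a factor $H$. We avoid this by counting distinct
particles. Give a particle the \emph{weight} $\omega(o)=1+\sqrt{|o|}$, and put
$\gamma_1=(1+\gamma)/2<1$. By (\ref{eq:contract}) there is a constant $o_*$ such that
\begin{equation}\label{eq:weight}
\E(\omega(o')\mid\FF_t)\le\gamma_1\,\omega(o)+2\cdot\one_{\{|o|\le o_*\}} .
\end{equation}
At each site there are at most $2o_*+1$ particles with $|o|\le o_*$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:run}:}
Let $Y_s$ be the total weight of the distinct descendants at time $s$ of the particles
$(0,0),\dots,(0,H)$. They occupy sites in $\{0,\dots,s\}$, so (\ref{eq:weight}) gives
$\E Y_{s+1}\le\gamma_1\E Y_s+C(s+1)$. Since $Y_0\le(1+H)^2$, there is an integer
$1\le s\le C\log(1+H)$ with $\E Y_s\le Cs$.

At time $s$, pair each of these descendants with the base particle at its site. Pair also the base
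particles at sites $k$ and $k+1$, for $0\le k<s$. If all these pairs have merged by time $t$, then so
have $x,\dots,x+H$. Each pair has gap at most $1$. Thus for $t\ge2s$, conditioning on $\FF_s$ and
using (\ref{eq:weak}),
\[
q_t(H)\le\frac{C(\E Y_s+s)}{\sqrt{t-s}}\le\frac{C\log(1+H)}{\sqrt t}.
\]
For $t<2s$ the bound holds once $C$ is large enough.

For the other two bounds let $L=\lfloor\log_2(H+1)\rfloor\ge1$. Among $x,\dots,x+H$ there is an
element congruent to $0$ and an element congruent to $-1$ modulo $2^L$. They can be chosen in an
$\FF_L$-measurable way. Their parity words are $0\cdots0$ and $1\cdots1$, so their gap at time $L$
equals $L$. If they merge by time $t$, then the simple random walk of Lemma \ref{lem:occupation} goes
from $L$ to $0$ in at most $t$ steps. This has probability at most $t/L^2$ by Kolmogorov's inequality,
and at most $1-c\min\{1,L/\sqrt t\}$ by the reflection principle. \qed

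\medskip
\noindent{\bf Proof of Corollary \ref{cor:height}:}
Take $t=\lfloor\frac12\log_2X\rfloor$. The orbit of an integer $n\ge2^t$ does not reach $1$ before
time $t$. So two such integers which merge by time $t$ have the same total stopping time and the same
height. By periodicity, the numbers of exceptions are at most $2^t+2Xq_t(H)$ and $2^t+2Xp_t(H)$
respectively. Now apply Theorems \ref{thm:run} and \ref{thm:pair}. \qed

\section{Proof of Theorem \ref{thm:web}}\label{sec:convergence}

For $z=(y,t)\in\DD$ let $\pi_N^z$ be the scaled version of $\pi^{k,s}$, where $s=\lfloor Nt\rfloor$
and $k=\lfloor(y\sqrt N+s)/2\rfloor$. We verify the two conditions of Lemma \ref{lem:criterion}.

\subsection{Finitely many paths and their merging times}

\begin{proposition}\label{prop:fdd}
Let $z_1,\dots,z_d\in\DD$, and let $\tau^N_{il}$ be the merging time of the particles that define
$\pi_N^{z_i}$ and $\pi_N^{z_l}$. Then $\bigl((\pi_N^{z_i})_i,(\tau^N_{il}/N)_{i<l}\bigr)$ converges
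in distribution to the coalescing Brownian motions $(W^{z_i})_i$ together with their first meeting
times.
\end{proposition}
\begin{proof}
Extend each path to earlier times by its initial position, and replace linear interpolation by step
interpolation. We obtain martingales in one filtration with jumps of size $N^{-1/2}$. By Donsker's
theorem they are tight with continuous limits. Pass to a subsequence along which they converge,
jointly with the variables $\tau_{il}^N/N\in[0,\infty]$, to $(B^i)$ and $(\vartheta_{il})$. For
martingales with uniformly bounded jumps, the limit is a local martingale and the quadratic
covariations converge jointly with the processes \cite[Sections VI.6 and IX.1]{JS03}.

Fix $i\ne l$. Let $t_0$ be the later of the two starting times, and put $s=\lfloor Nt_0\rfloor$. At
time $s$ the pair satisfies $\E m_s=O(\sqrt N)$, and $\E\sqrt{|\rho_s|}\le C$ by (\ref{eq:contract}).
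Let $\sigma^N\ge s$ be its first meeting time. The covariation of the two martingales at time $t$ is
$N^{-1}\sum_{s\le u<\lfloor Nt\rfloor}\chi_u$. We split this sum into three parts.
\begin{itemize}
\item[(i)] The steps before $\sigma^N$ contribute $o(1)$ in probability, locally uniformly in $t$, by
Proposition \ref{prop:clock}.
\item[(ii)] By Lemma \ref{lem:return} and (\ref{eq:weak}), $\P(\tau^N_{il}-\sigma^N>u)\le C/\sqrt u$.
So the steps between $\sigma^N$ and $\tau^N_{il}$ contribute $o(1)$ in probability.
\item[(iii)] The remaining steps are common and have $\chi_u=1$.
\end{itemize}
Hence $\langle B^i,B^l\rangle_t=(t-\vartheta_{il})^+$.

It remains to identify $\vartheta_{il}$. The difference of the discrete paths keeps its sign on
$[s,\sigma^N]$ and vanishes after $\tau_{il}^N$. By (ii), $B^i-B^l$ does not take both signs on
$[t_0,\infty)$, and it vanishes from time $\vartheta_{il}$ on. A continuous local martingale is a time
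changed Brownian motion, so one that does not take both signs stays at $0$ after its first zero. But
the quadratic variation of $B^i-B^l$ grows at rate $2$ throughout $[t_0,\vartheta_{il})$. Therefore
$\vartheta_{il}$ is the first meeting time, and (\ref{eq:bracket}) holds.
\end{proof}

\subsection{Approximation by finitely many paths}

Let $\PP_s$ be the set of particles at time $s$ that descend from base particles of times
$0,\dots,s$. Let $\PP_{s,a}$ be the set of their descendants at time $s+a$. Replacing $x$ by $3x$
preserves Haar measure and shifts all sites by one. So the joint law of these sets and of their
ancestral relations is invariant under shifts of the sites. In particular, an expected amount per
site may be counted at the site of the ancestor or at the site of the descendant, with the same
result.

\begin{lemma}\label{lem:density}
For all $s\ge0$ and $a\ge1$, the expected total weight of $\PP_s$ at a given site is at most $C$,
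and the expected number of particles of $\PP_{s,a}$ at a given site is at most $C/\sqrt a$.
\end{lemma}
\begin{proof}
Call the first quantity $y_s$. A base particle has weight at most $2$. So $y_0\le2$, and
(\ref{eq:weight}) gives $y_{s+1}\le\gamma_1y_s+C$. This proves the first claim.

For a particle of $\PP_{s,a}$, consider an ancestor $(k,o)\in\PP_s$ with the largest site $k$. This
ancestor has not merged by time $s+a$ with the base particle of time $s$ at site $k+1$. By
(\ref{eq:weak}), any given $(k,o)\in\PP_s$ has this property with conditional probability at most
$C\omega(o)/\sqrt a$. So the second quantity is at most $Cy_s/\sqrt a$.
\end{proof}

Density bounds of this kind were introduced as a convergence condition in \cite{NRS05}, and a
multiscale argument deriving tightness from them appears in \cite{BMSV06}. We give a direct version.
Put $\phi(y)=\operatorname{sgn}(y)(\sqrt{1+|y|}-1)$. This is a homeomorphism of $\R$, and it satisfies
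\begin{equation}\label{eq:phi}
|\phi(y')-\phi(y)|\le2|y'-y|/\sqrt{1+|y|}.
\end{equation}

\begin{lemma}\label{lem:holder}
For all $U\ge1$ and $\eta>0$ there is $L$ such that the following holds for every $N$. With
probability at least $1-\eta$, every scaled path $\pi$ of the network satisfies
\[
|\phi(\pi(t'))-\phi(\pi(t))|\le L(t'-t)^{1/4}\qquad\text{for }s_\pi\le t\le t'\le U .
\]
\end{lemma}
\begin{proof}
Let $\lambda\ge1$. Consider a power of two $a\ge1$, an integer $\ell\ge1$ with $\ell a\le UN$, and a
particle of $\PP_{(\ell-1)a,a}$ with scaled position $y$. Call the particle \emph{fast} if its scaled
displacement over the next $a$ steps exceeds $\lambda(a/N)^{1/4}\sqrt{1+|y|}$ in modulus. By
Hoeffding's inequality this has conditional probability at most
$2\exp(-\frac12\lambda^2(N/a)^{1/2}(1+|y|))$. We sum over sites, over $\ell$ and over $a$, using
Lemma \ref{lem:density}. The expected number of fast particles is at most
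\[
C_U\sum_{a=2^i\le UN}(N/a)^{3/2}\exp\bigl(-\tfrac12\lambda^2(N/a)^{1/2}\bigr),
\]
where $C_U$ depends only on $U$. For large $\lambda$ this is less than $\eta$, uniformly in $N$.

Suppose that no particle is fast. Take a path and unscaled integer times $u<u'\le UN$ in its domain.
Consider the intervals $[\ell a,(\ell+1)a]\subset[u+a,u']$ with $a$ a power of two, and keep the
maximal ones. They tile $[u+1,u']$. A maximal interval of length $a$ lies within distance $4a$ of $u$
or of $u'$, so each length occurs a bounded number of times. At the left end of such an interval the
particle of our path belongs to $\PP_{(\ell-1)a,a}$. By (\ref{eq:phi}), the interval changes
$\phi\circ\pi$ by at most $2\lambda(a/N)^{1/4}$. The total change is therefore at most
$C\lambda((u'-u)/N)^{1/4}$. The first step and non-integer times are covered by
$|\pi(t')-\pi(t)|\le\sqrt N(t'-t)$, which is at most $(t'-t)^{1/4}$ when $t'-t\le1/N$.
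\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:web}:}
Condition (I) is contained in Proposition \ref{prop:fdd}. To prove (A), fix $\eta>0$. We choose
rational constants in the following order.

First choose $U\ge1$ so large that $2/(1+U)<\eta$ and $1-\tanh U<\eta$. Then times after $U$ may be
ignored in the metric $d$, and any two paths starting after $U$ are within distance $\eta$. We work on
the event of Lemma \ref{lem:holder} for $U+1$ and $\eta/2$.

Next choose $M$ so large that a path starting outside $[-M,M]$ keeps its sign and satisfies
$|\tanh\pi|>1-\eta$ up to time $U+1$. Choose $M'\ge M$ so that paths starting in $[-M,M]$ stay in
$[-M',M']$ up to that time. Then choose $\Delta<\min\{\eta,1\}/3$ so that, up to time $U+1$, the
function $\tanh\pi$ varies by at most $\eta/2$ over any time interval of length $3\Delta$, for every
path $\pi$. Lemma \ref{lem:holder} allows all these choices to be deterministic and independent of $N$.

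Let $F$ consist of the points $(y,i\Delta)$ with $0\le i\Delta\le U+1$, where $y$ runs over a rational
grid of mesh at most $\alpha$ in $[-M'-1,M'+1]$ that includes the endpoints. We call the $\pi_N^z$,
$z\in F$, grid paths. For $i\ge1$, call a particle at time $\lfloor i\Delta N\rfloor$ \emph{old} if
it descends from $\PP_{\lfloor(i-1)\Delta N\rfloor}$ and has scaled position in $[-M',M']$.

By Lemma \ref{lem:density}, the expected number of old particles, summed over all $i$ with
$i\Delta\le U+1$, is bounded independently of $\alpha$ and of large $N$. Their expected total weight
is $O(\sqrt N)$, so with probability $1-o(1)$ they all have $|o|\le N^2$. Pair each old particle with
the nearest grid path starting at the same time. The gap is at most $\alpha\sqrt N+1$. By Proposition
\ref{prop:tail}, when $|o|\le N^2$ the pair fails to merge by scaled time $(i+1)\Delta$ with
conditional probability at most
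\[
C\,\frac{\alpha\sqrt N+\sqrt{\log N}}{\sqrt{\Delta N}} .
\]
Hence we can fix $\alpha$ so small that, for large $N$, all these mergers occur with probability at
least $1-\eta/2$. We assume that they do.

Now let $\pi$ be any scaled path of the network. If it starts after $U$, it is within distance $\eta$
of a grid path starting after $U$. If it starts by time $U$ and outside $[-M,M]$, it is within
distance $\eta$ of the outermost grid path on the same side with the nearest starting time.

In the remaining case choose $i\ge1$ with $(i-2)\Delta<s_\pi\le(i-1)\Delta$. The particle of $\pi$ at
time $\lfloor i\Delta N\rfloor$ is old. So from time $(i+1)\Delta$ on, $\pi$ agrees with a grid path
whose starting time is within $2\Delta$ of $s_\pi$. Before that time, the hyperbolic tangents of both
paths are within $\eta/2$ of their common value at time $(i+1)\Delta$. The two paths are thus within
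distance $\eta$. This proves (A), and Lemma \ref{lem:criterion} completes the proof. \qed

\begin{remark}
None of these results assumes the Collatz conjecture, and none of them says that an orbit reaches
$1$. The common height in Corollary \ref{cor:height} is allowed to be infinite, and the lower bounds
in Theorems \ref{thm:pair} and \ref{thm:run} concern merging by time $t$ and not equality of heights.
The inequality $\gamma<1$ is used both to make meetings end in mergers (Lemma \ref{lem:dependent})
and to decorrelate distant paths (Lemma \ref{lem:independent}). The proofs therefore do not apply to
the $5x+1$ map, whose offsets expand on average.
\end{remark}

\end{document}
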